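# Sharp Sparsity Bounds for Process Flexibility in General Production Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ plants and $n$ products whose random supplies and demands have arbitrary means and are at most $\kappa_s$ and $\kappa_d$ times those means. Chen, Ma, Zhang and Zhou showed that $O(\kappa^3\ln(e\kappa)\ln(\kappa/\epsilon)\max\{m,n\})$ links, where $\kappa=\max\{\kappa_s,\kappa_d\}$, retain a $(1-\epsilon)$-fraction of the sales of full flexibility. They require each side to be negatively associated, every mean to be small, and the expected totals to agree.

We drop the last two conditions and determine the worst-case number of links needed for an expected relative loss of $\epsilon$, up to an absolute constant, for all $m,n,\kappa_s,\kappa_d$ and $\epsilon\le1/9$. We also find the leading constant. For fixed $\kappa_s,\kappa_d>1$, as $\epsilon\to0$ with $m,n\gg\ln(1/\epsilon)$, the answer is
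$$(1+o(1))\left(\frac{m}{\ln\frac{\kappa_d}{\kappa_d-1}}+\frac{n}{\ln\frac{\kappa_s}{\kappa_s-1}}\right)\ln\frac1\epsilon .$$
The design is obtained by stratified sampling. When the means are small, its guarantee holds with high probability and extends to unbounded supplies and demands.

## 1. Introduction

A manufacturer must decide which plants can make which products before it knows its capacities and orders. Following Jordan and Graves (1995), the decision is a bipartite graph $G=(U\cup V,E)$ on $m$ plants $U$ and $n$ products $V$. Once the supplies $s(u)$ and demands $d(v)$ are realized, sales equal the maximum flow $\mathcal Z_G(s,d)$. The complete graph $F$ sells $\mathcal Z_F=\min\{s(U),d(V)\}$. Links are costly, so one wants nearly the same sales from few of them.

For balanced and symmetrical systems, Chou et al. (2010, 2011) showed that average degree $O(1/\epsilon)$ loses only an $\epsilon$-fraction of sales. Chen et al. (2015) reduced this to $O(\ln(1/\epsilon))$ for a guarantee holding with high probability (w.h.p.), and proved that this order is necessary. Li et al. (2026) found the leading constant when $m=n$ and the capacities are equal and deterministic. If demands are scaled Bernoulli variables that vanish with probability $q$, random regular graphs attain the optimal degree $(1+o(1))\ln(1/\epsilon)/\ln(1/q)$. Their guarantee also covers a class of bounded, heterogeneous and correlated demands. Shen et al. (2019) studied expanders for supply chains with disruptions.

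The closest work is Chen et al. (2019), who allow $m\neq n$, unequal means and random supplies. Write $\bar n=\max\{m,n\}$. Their thresholded probabilistic construction (TPC) has
$$O\big(\kappa^3\ln(e\kappa)\ln(4\kappa/\epsilon)\,\bar n\big)\tag{1}$$
links and is $(1-2\epsilon)$-optimal w.h.p. They assume that the expected total supply and demand are both $1$ and that every mean is $O(\epsilon^2/(\kappa^3\ln\bar n))$. The bound (1) has the right order in $\epsilon$. It leaves open the dependence on $\kappa$, the separate roles of $m$ and $n$, the leading constant, and the case of large means.

### 1.1 Research Goal

Define the *relative loss*
$$\Lambda_G(s,d)=1-\mathcal Z_G(s,d)/\mathcal Z_F(s,d),$$
with $\Lambda_G=0$ when $\mathcal Z_F=0$. Let $\mathsf{OPT}=\mathsf{OPT}(m,n,\kappa_s,\kappa_d,\epsilon)$ be the least number such that every system satisfying Assumption 1 below has a design with at most $\mathsf{OPT}$ links and $\mathbb E\Lambda_G\le\epsilon$. We want to determine $\mathsf{OPT}$. We also want a design attaining it for which $\Lambda_G\le\epsilon$ w.h.p. whenever the means are small.

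### 1.2 Main Results and Technical Contributions

For $x\in\{s,d\}$ put
$$D_x=\frac{\ln(1/\epsilon)}{\ln\frac{\kappa_x}{\kappa_x-1}}\qquad(D_x=0\text{ if }\kappa_x=1),$$
so that $(\kappa_x-1)\ln(1/\epsilon)\le D_x\le\kappa_x\ln(1/\epsilon)$. We prove that, with absolute constants,
$$\mathsf{OPT}=\Theta\big(\min\{mn,\ m(1+D_d)+n(1+D_s)\}\big),$$
and that $\mathsf{OPT}=(1+o(1))(mD_d+nD_s)$ in the regime of the abstract. This improves (1) in four ways.

1. **Variation.** The factor $\kappa^3\ln(e\kappa)\ln(4\kappa/\epsilon)$ becomes $\kappa\ln(1/\epsilon)$, which is optimal for $\kappa\geq2$.
2. **Imbalance.** Each side pays only for the uncertainty of the other side. With deterministic supplies, $O(n+\kappa_dm\ln(1/\epsilon))$ links suffice. When products greatly outnumber plants, the average number of links per product is therefore an absolute constant.
3. **The leading constant.** Looking at one side at a time suggests the bound $\max\{mD_d,nD_s\}$. With unequal means, the correct value is the sum.
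4. **Hypotheses.** The guarantee in expectation needs no condition on the means. For the guarantee w.h.p., the bound $\epsilon^2/(\kappa^3\ln\bar n)$ on the means relaxes to $\epsilon/(\kappa\ln\bar n)$ once $\bar n\ge\kappa^2$. Boundedness can also be replaced by a tail condition.

Technically, we split the loss into a local part and a global part. The local part comes from nodes whose neighbors happen to offer too little, and it alone sets the leading constant. The global part is controlled by an expansion property, which costs only a lower-order number of links. Stratification lets us treat means of all sizes together. A random rounding of the realization avoids losing a factor $\ln\kappa$ in the union bound.

Several ingredients are borrowed. Degrees proportional to means come from Chou et al. (2011), and a minimum degree for small nodes is the thresholding idea of Chen et al. (2019). Graphs in which both sides choose neighbors go back to Walkup (1980). The passage from cuts to expansion follows Chou et al. (2011) and Chen et al. (2015, 2019). Our lower bounds build on the isolated-node argument used by Chen et al. (2015) and Li et al. (2026).

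### 1.3 Organization and Notation

Section 2 states the model and Section 3 gives the construction. Section 4 states the theorems and reduces the upper bound to two lemmas, which Section 5 proves and applies. The lower bounds and the unbounded case are proved in the Appendix.

For a function $f$ and a set $S$, write $f(S)=\sum_{i\in S}f(i)$. The letters $C,c$ denote positive constants, which are absolute unless stated otherwise.

## 2. Assumptions and Background

Let $\bar s(u)=\mathbb Es(u)$ and $\bar d(v)=\mathbb Ed(v)$. We take these means to be positive, since a node of mean zero can be deleted.

**Assumption 1.**

1. For all $u$ and $v$, $\ 0\le s(u)\le\kappa_s\bar s(u)$ and $0\le d(v)\le\kappa_d\bar d(v)$.
2. The supplies are negatively associated, and so are the demands.

The vectors $s$ and $d$ may depend on each other in any way, and $\bar s(U)$ need not equal $\bar d(V)$. We write
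$$\theta=\max\Big\{\max_u\frac{\bar s(u)}{\bar s(U)},\ \max_v\frac{\bar d(v)}{\bar d(V)}\Big\}.$$

Random variables are *negatively associated* (NA) if nondecreasing functions of disjoint subfamilies have nonpositive covariance. We use the following facts (Joag-Dev and Proschan 1983, Dubhashi and Ranjan 1998).

- Independent variables, multinomial counts, and unions of independent NA families are NA. So are nondecreasing functions of disjoint parts of an NA family.
- If the $\xi_i$ are NA and the functions $f_i\ge0$ are all nondecreasing or all nonincreasing, then $\mathbb E\prod f_i(\xi_i)\le\prod\mathbb Ef_i(\xi_i)$. Hence the inequalities of Chernoff, Hoeffding and Bernstein hold for NA variables.

Some restriction on dependence is necessary. Suppose that with probability $1/2$ every node has value $1$, and otherwise a uniformly random plant–product pair has value $1$ and all other nodes have value $0$. Then $\kappa\le2$, but $\mathbb E\Lambda_G\ge\frac12(1-|E|/(mn))$.

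**Lemma 1.** *If $\Lambda_G(s,d)>0$, there are nonempty sets $L\subseteq U$ and $K\subseteq V$ with no link between them such that*
$$\Lambda_G(s,d)\le\frac{s(L)}{s(U)}+\frac{d(K)}{d(V)}-1 .$$

*Proof.* Let $s'=s/s(U)$ and $d'=d/d(V)$. The maximum flow is monotone and homogeneous, so $\mathcal Z_G(s,d)\ge\mathcal Z_F(s,d)\,\mathcal Z_G(s',d')$. By the max-flow min-cut theorem, $\mathcal Z_G(s',d')=s'(U\setminus L)+d'(V\setminus K)$ for some $L,K$ with no link between them. This gives the inequality. Its right side is positive, so neither set is empty. ∎

## 3. Construction

### 3.1 Sub-optimality of the Thresholded Probabilistic Construction

Tuning the density of the TPC cannot give our bounds. Take $m\le n$, deterministic supplies $1/m$ and deterministic demands $1/n$. With $\gamma n$ links in expectation, the TPC includes each pair independently with probability $\gamma/m$. For $\gamma\le m/2$, a product is isolated with probability $(1-\gamma/m)^m\ge e^{-2\gamma}$. A mean loss of at most $\epsilon$ thus forces $\gamma\ge\frac12\min\{m,\ln(1/\epsilon)\}$, although $O(n)$ links suffice. We therefore let each node make a fixed number of random choices, one from each of several disjoint parts of the other side.

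### 3.2 Stratified Probabilistic Construction

**Lemma 2.** *For $g\le m$, one can partition $U$ into $g$ nonempty* strata *so that every stratum with more than one node has total mean at most $2\tau$, where $\tau$ is the least total mean of a stratum. If $w(u)$ denotes $\bar s(u)$ divided by the total mean of its stratum, then $w(u)\le2g\theta$. The same holds for $V$.*

*Proof.* Use the rule of Graham (1969): take the nodes in decreasing order of mean and put each into a currently lightest stratum. Consider a stratum with at least two nodes. Before its last node arrived it had total at most $\tau$, and that node is no larger than the earlier ones. So its total is at most $2\tau$.

The heaviest stratum has total at least $\bar s(U)/g$. If it is a singleton, then $g\theta\ge1\ge w(u)$. Otherwise $\tau\ge\bar s(U)/(2g)$, and again $w(u)\le2g\theta$. ∎

The stratified probabilistic construction (SPC) takes a number $\alpha$ and integers $g_s,g_d$ satisfying
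$$0<\alpha\le10^{-4},\qquad \ell_s:=g_s/\kappa_s\ge\alpha^{-7},\qquad \ell_d:=g_d/\kappa_d\ge\alpha^{-7}.\tag{2}$$
Put $E_0=mg_d+ng_s$. If $g_s\ge m$ or $g_d\ge n$, the SPC returns the complete graph, which has at most $E_0$ links and no loss. We exclude this case from now on, and set
$$N=\frac m{g_s}+\frac n{g_d}>2,\qquad J=\alpha N,\qquad B=\lceil N/\alpha\rceil .$$

> **Design from the SPC.**
>
> 1. Partition $U$ into $g_s$ strata and $V$ into $g_d$ strata as in Lemma 2.
> 2. In each stratum, lay out the nodes $z$ on $[0,1]$ as consecutive intervals $H_z$ of lengths $w(z)$. Cut $[0,1]$ into $B$ equal *bins*. A bin *meets* $z$ if it overlaps $H_z$ in positive length.
> 3. Give each node $z$ exactly $\lceil Jw(z)\rceil$ *copies*. Each copy picks one uniformly random bin in every stratum of the other side, all picks being independent. Link $z$ to every node that meets a bin picked by one of its copies.
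> 4. If there are more than $(1+2\alpha)^2E_0$ links, discard them and repeat Step 3.

Every node has at least one copy. So a node that forms a stratum by itself is linked to the entire other side.

**Proposition 1.** *A draw in Step 3 is accepted with probability at least $1/2$.*

*Proof.* Since $Ng_sg_d=E_0$, the total number $P$ of picks satisfies
$$P\le(m+Jg_s)g_d+(n+Jg_d)g_s=(1+2\alpha)E_0 .$$
In a stratum with $r$ nodes, at most $B+r-1$ bin–node pairs meet. Hence the bins picked by a supply copy always meet at least $g_d$ nodes, and on average at most $g_d+n/B\le(1+\alpha)g_d$ nodes. Demand copies are symmetric. Thus $|E|\le P+W$ for a variable $W\ge0$ with $\mathbb EW\le\alpha P$. Apply Markov's inequality. ∎

We analyze a single unconditioned draw, and write $\Pr_G$ and $\mathbb E_G$ for its randomness. By Proposition 1, Step 4 at most doubles the probability of any event.

## 4. Main Theoretical Results: Optimality of the SPC

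**Theorem 1 (Main).** *Let $\epsilon\in(0,1/2]$ and $\eta\in(0,1]$. Under Assumption 1, the SPC with the parameters of Section 5.3 returns a design $G$ with the following properties.*

1. *The number of links is at most*
$$(1+\eta)(mD_d+nD_s)+C\eta^{-8}(\kappa_dm+\kappa_sn).$$
2. *With probability at least $0.99$, $G$ satisfies $\mathbb E_{s,d}\Lambda_G\le\epsilon$. If $\eta\le1/\kappa$, then with probability at least $0.99$ this holds simultaneously for all laws that have the given means, satisfy Assumption 1, and make $s$ independent of $d$.*
3. *Over the joint randomness of $G$, $s$ and $d$,*
$$\Pr[\Lambda_G>\epsilon]\le C\exp\Big(-\frac{c\,\eta^3\epsilon}{\kappa\theta}\Big)+\Big(\frac\kappa{\bar n}\Big)^3 .$$

Under the hypotheses of Chen et al. (2019), we have $\theta\le\epsilon^2/(\kappa^3\ln\bar n)$ and $\bar n\ge\kappa^3$. The bound in part 3 is then $\bar n^{-\Omega(1)}$ for every $\eta\ge\epsilon^{1/3}$. Their Lemma 1 gives $\mathcal Z_F\ge1-\epsilon$ w.h.p. So by Markov's inequality, w.h.p. the design $G$ is such that $\mathcal Z_G\ge1-2\epsilon$ w.h.p. This is their main theorem with (1) replaced by the bound in part 1.

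**Theorem 2 (Optimality).**

1. *For all $m,n\ge1$, all $\kappa_s,\kappa_d\ge1$ and all $0<\epsilon\le1/9$, with absolute constants,*
$$\mathsf{OPT}=\Theta\big(\min\{mn,\ m(1+D_d)+n(1+D_s)\}\big).$$
2. *Fix $\kappa_s,\kappa_d>1$. If $\epsilon\to0$ and $\min\{m,n\}/\ln(1/\epsilon)\to\infty$, then*
$$\mathsf{OPT}=(1+o(1))(mD_d+nD_s).$$
3. *Fix $\kappa_s=1<\kappa_d$. If $\epsilon\to0$ and $D_d\le n=o(mD_d)$, then $\mathsf{OPT}=(1+o(1))\,mD_d$.*

The lower bound in part 2 uses independent two-point variables with $\bar s(U)=\bar d(V)=1$ and $\theta\to0$. It also applies to the criterion $\Pr[\mathcal Z_G\ge1-\epsilon]\ge1-\epsilon$. So the leading constant is sharp in the setting of Chen et al. (2019) as well.

**Theorem 3 (Unbounded systems).** *Let $\epsilon\in(0,1/3)$, $\eta,a\in(0,1]$, $q\in(0,1)$ and $M\ge1$. Suppose that the supplies are nonnegative and NA, that the demands are too, and that $\bar s(U)=\bar d(V)=1$. Suppose that each ratio $\xi=s(u)/\bar s(u)$ or $\xi=d(v)/\bar d(v)$ satisfies*
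$$\mathbb E(\xi-M)_+\le\epsilon,\qquad\Pr[\xi<a]\le q .$$
*Then the SPC gives a design with at most*
$$(m+n)\Big((1+\eta)\frac{\ln(1/\epsilon)}{\ln(1/q)}+C(\eta,a,q)\,M\Big)$$
*links and $\Pr[\mathcal Z_G<1-3\epsilon]\le C'(e^{-c'/\theta}+\bar n^{-5})$. Here $C',c'>0$ depend only on $\epsilon,\eta,a,q,M$.*

For uniformly subexponential ratios one can take $M=O(\ln(1/\epsilon))$, so average degree $O(\ln(1/\epsilon))$ still suffices. For subgaussian ratios, the term in $M$ is of lower order.

### 4.1 From Relative Loss to Expansion Properties

This subsection uses only (2) and a fixed realization with $0\le s\le\kappa_s\bar s$ and $0\le d\le\kappa_d\bar d$. Put
$$X_u=\frac{s(u)}{\kappa_s\bar s(u)},\quad Y_v=\frac{d(v)}{\kappa_d\bar d(v)},\quad X=\sum_uw(u)X_u,\quad Y=\sum_vw(v)Y_v .$$
Call the realization *typical* if
$$\alpha\ell_s\le X\le\ell_s/\alpha\qquad\text{and}\qquad\alpha\ell_d\le Y\le\ell_d/\alpha .$$

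We give the remaining definitions for supply copies and demand bins. Those for demand copies and supply bins are symmetric. A copy $i$ of $u$ has *load* $x_i$, and a demand bin $b$ has *value* $y_b$, where
$$x_i=\frac{Jw(u)X_u}{\lceil Jw(u)\rceil},\qquad y_b=B\sum_{v\text{ in the stratum of }b}|H_v\cap b|\,Y_v .$$
Both lie in $[0,1]$. The loads sum to $JX$ and the values sum to $BY$. Set
$$t=\alpha\ell_d,\qquad h=\lfloor\alpha^5\ell_s/16\rfloor,\qquad k_0=hB/50,\qquad\delta=(Ne^{\ell_s+\ell_d})^{-5}.$$

A supply copy is *starved* if the values of its picked bins sum to less than $t$. Let $\beta_s$ be the fraction of the total load $JX$ carried by starved copies, with $\beta_s=0$ if $X=0$. Define $\beta_d$ symmetrically.

For a set $I$ of supply copies, let $\deg_I(b)$ count the copies in $I$ that pick $b$, and let $\Gamma(I)=\{b:\deg_I(b)>0\}$. For a set $A$ of supply copies and a vector $y$ of bin values, call $(A,y)$ *expanding* if every $I\subseteq A$ satisfies
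$$\sum_by_b(\deg_I(b)-h)_+\le t|I|/2\qquad\text{when }|I|\le k_0,\tag{3}$$
$$\sum_{b\notin\Gamma(I)}y_b<Bt/3\qquad\text{when }|I|>k_0.\tag{4}$$
This property is preserved when $A$ shrinks or $y$ decreases.

**Lemma 3.** *Fix a set $A$ of at most $2B\ell_s$ supply copies, and values $y_b\in[0,1]$ with $\sum_by_b\le B\ell_d/\alpha$. Then $(A,y)$ is expanding with probability at least $1-\delta$.*

We prove Lemma 3 in Section 5.1. It implies that the loss is essentially bounded by the starved load.

**Proposition 2.** *For each typical $(s,d)$ there is a function $\Phi\ge0$ of the draw, with $\mathbb E_G\Phi\le8\delta$, such that*
$$\Lambda_G(s,d)\le2\beta_s+2\beta_d+\Phi .$$
*If $\kappa\le1/\alpha$, there is an event $\Omega$ with $\Pr_G[\Omega]\ge1-2\delta$ on which $\Phi=0$ for all typical $(s,d)$.*

*Proof.* **Step 1: rounding the loads.** Choose a random set $A$ of supply copies by systematic sampling (Madow 1949), independently of the draw. That is, lay half-open intervals of lengths $x_i$ end to end, and select those containing a point of $\zeta+\mathbb Z$, where $\zeta$ is uniform on $[0,1)$. Then $\Pr[i\in A]=x_i$. Typicality gives $1\le JX\le N\ell_s$, so
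$$|A|\le\lceil JX\rceil\le2JX\le2B\ell_s .$$

Given the draw, let $\varphi_s$ be the probability over $A$ that $(A,y)$ is not expanding. Define $\varphi_d$ symmetrically and put $\Phi=4(\varphi_s+\varphi_d)$. Lemma 3 gives $\mathbb E_G\Phi\le8\delta$.

Suppose $\kappa\le1/\alpha$. Then there are at most $m+Jg_s\le2Ng_s\le2B\ell_s$ supply copies, and there are $Bg_d\le B\ell_d/\alpha$ demand bins. So Lemma 3 applies to the set of all supply copies with $y\equiv1$. Let $\Omega$ be the event that this pair and its symmetric counterpart are both expanding. By monotonicity, $\Phi=0$ on $\Omega$.

**Step 2: from a cut to copies and bins.** Assume $\Lambda_G>0$ and take $L,K$ from Lemma 1. One of $s(L)/s(U)$ and $d(K)/d(V)$ exceeds $1/2$, and by symmetry we assume it is the second. Let $I$ be the set of copies of the nodes in $L$.

The sets $L$ and $K$ are nonempty and have no link between them, so neither contains a singleton stratum. Now $s(u)$ equals $\kappa_sw(u)X_u$ times the total mean of the stratum of $u$. By Lemma 2, that total is at least $\tau$ for all $u$ and at most $2\tau$ for $u\in L$. The same applies to $d$ and $K$. With $r=Y^{-1}\sum_{v\in K}w(v)Y_v$, we obtain
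$$\frac{s(L)}{s(U)}\le\frac{2x(I)}{JX},\qquad\frac{d(K)}{d(V)}\le\frac{2r}{2r+(1-r)} .$$
It follows that $r\ge1/3$ and $1-d(K)/d(V)\ge(1-r)/2$. No bin of $\Gamma(I)$ meets a node of $K$, so $y(\Gamma(I))\le(1-r)BY$. Therefore
$$\Lambda_G\le\frac{2x(I)}{JX}-\frac{y(\Gamma(I))}{2BY},\qquad\sum_{b\notin\Gamma(I)}y_b\ge\frac{BY}3\ge\frac{Bt}3 .\tag{5}$$

**Step 3: copies that are not starved.** Let $I'$ be the set of copies in $I$ that are not starved, and suppose $(A,y)$ is expanding. By (4) and (5), $|I'\cap A|\le k_0$. Then (3) gives
$$t|I'\cap A|\le\sum_by_b\deg_{I'\cap A}(b)\le h\,y(\Gamma(I))+t|I'\cap A|/2 .$$
If $(A,y)$ is not expanding, we use $|A|\le2JX$ instead. Averaging over $A$ yields
$$x(I')=\mathbb E_A|I'\cap A|\le\frac{2h}t\,y(\Gamma(I))+2JX\varphi_s .$$

Typicality and $J/B\ge\alpha^2/2$ imply $tJX/(8BY)\ge\alpha^5\ell_s/16\ge h$. Hence
$$\frac{2x(I')}{JX}\le\frac{y(\Gamma(I))}{2BY}+4\varphi_s .$$
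Since $x(I)\le x(I')+\beta_sJX$, inequality (5) gives $\Lambda_G\le2\beta_s+4\varphi_s$. ∎

The next lemma controls starvation and is the source of the leading constant.

**Lemma 4.** *Let $p,\alpha\in(0,1)$, $q=1-p$ and $z=\alpha q$. For $\xi\in[0,1]^g$ put*
$$\Psi(\xi)=z^{-\alpha pg}\prod_{j=1}^g\big(1-(1-z)\xi_j\big).$$

1. *If $\sum_j\xi_j<\alpha pg$, then $\Psi(\xi)\ge1$.*
2. *If $\xi$ is random with NA coordinates, then $\mathbb E\Psi(\xi)\le\Psi(\mathbb E\xi)$.*
3. *If $\sum_j\xi_j\ge(1-z)pg$, then $\Psi(\xi)\le q^{(1-\alpha(3+\ln(1/\alpha)))g}$.*

## 5. Proofs of the Two Lemmas and the Main Theorem

### 5.1 The Expansion Property (Lemma 3)

By (2), we have $t\ge\alpha^{-6}$ and $h\ge\alpha^5\ell_s/32\ge\alpha^{-2}/32$. Also
$$e|A|/k_0\le100e\,\ell_s/h\le\alpha^{-6}\le e^{t/16}.\tag{6}$$

Fix $I\subseteq A$ with $|I|=k$, and put $\mu=k/B$. The counts $\deg_I(b)$ are multinomial within each stratum and independent across strata, so they are NA. Each has the law of $Q\sim\mathrm{Bin}(k,1/B)$. For $y\in[0,1]$, convexity gives $e^{yu}\le1+y(e^u-1)$. Since $\sum_by_b\le Bt/\alpha^2$, every monotone function $f\ge0$ satisfies
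$$\mathbb E\exp\Big(\sum_by_bf(\deg_I(b))\Big)\le\exp\Big(\frac{Bt}{\alpha^2}\,\mathbb E\big[e^{f(Q)}-1\big]\Big).\tag{7}$$

**Small sets.** Condition (3) is trivial for $k\le h$, so let $h<k\le k_0$. Put $\sigma=e\mu/h\le e/50$. For $j>h$ we have
$$\Pr[Q=j]\le\frac{\mu^j}{j!}\le\mu\Big(\frac{e\mu}{j-1}\Big)^{j-1}\le\mu\sigma^{j-1}.$$
Take $f(j)=(j-h)_+\ln\frac1{2\sigma}$. Then
$$\mathbb E\big[e^{f(Q)}-1\big]\le\sum_{i\ge1}(2\sigma)^{-i}\mu\sigma^{h+i-1}=\mu\sigma^{h-1}\le\mu\alpha^2/2 .$$
By (7) and Markov's inequality, $I$ violates (3) with probability at most
$$(2e\sigma)^{tk/2}\le\Big(\frac k{ek_0}\Big)^{tk/2},$$
where we used $2e^3\le50$. By (6), the number of $k$-subsets of $A$ is at most $(e|A|/k)^k\le(ek_0/k)^{tk/4}$.

The function $k\ln(ek_0/k)$ is increasing on $(0,k_0]$ and is at least $k$ there. So some set violates (3) with probability at most
$$\sum_{h<k\le k_0}\Big(\frac k{ek_0}\Big)^{tk/4}\le\Big(\frac h{ek_0}\Big)^{th/8}\sum_{k\ge1}e^{-tk/8}\le\Big(\frac{50}{eB}\Big)^{th/8}.$$

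**Large sets.** It suffices to prove the inequality in (4) for sets of size $k=\lceil k_0\rceil$. Here $\mu\ge h/50$, so $\mu\ge24$ and $e^{-\mu/2}\le\alpha^2$. Take $f(j)=\frac\mu2\mathbf 1\{j=0\}$. Since $\Pr[Q=0]\le e^{-\mu}$, the right side of (7) is at most $e^{Bt}$. So $I$ fails with probability at most
$$e^{Bt(1-\mu/6)}\le e^{-tk/8}.$$
By (6) there are at most $e^{tk/16}$ such sets. Using $e^u\ge eu$, the total failure probability is at most
$$e^{-tk_0/16}\le\Big(\frac{50}{eB}\Big)^{th/16}.$$

**Conclusion.** As $B\ge10^4N$, the two failure probabilities sum to at most $(eN)^{-th/16}$. Finally, (2) gives
$$th/16\ge\alpha^6\ell_s\ell_d/512\ge5(\ell_s+\ell_d),$$
so the sum is at most $\delta$. ∎

### 5.2 The Starvation Bound (Lemma 4)

Part 1 follows from $z^u\le1-(1-z)u$ for $u\in[0,1]$. Part 2 is the product inequality for NA variables. For part 3, the arithmetic–geometric mean inequality bounds the product by
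$$\big(1-(1-z)^2p\big)^g\le(q+2pz)^g=q^g(1+2\alpha p)^g .$$
With $\lambda=\ln(1/q)$, this gives
$$g^{-1}\ln\Psi(\xi)\le-\lambda+2\alpha p+\alpha p\big(\lambda+\ln(1/\alpha)\big).$$
Now use $p\le\min\{1,\lambda\}$. ∎

### 5.3 Proof of Theorem 1

**Parameters.** First replace each $\kappa_x$ by $\max\{\kappa_x,1+\epsilon\}$. Assumption 1 still holds. This increases $D_x$ by at most $1$ and $\kappa_x$ by a factor of at most $3/2$, which the estimates below absorb. Put $p_x=1/\kappa_x$ and $q_x=1-p_x$. Now $q_x\ge\epsilon/2$ and $q_x^{D_x}=\epsilon$.

Let $\alpha$ be the largest number in $(0,10^{-4}]$ with $\alpha(3+\ln(1/\alpha))\le\eta/4$. Then $c\eta^{8/7}\le\alpha\le\eta/48$. Take
$$g_x=\big\lceil(1+\eta/2)D_x+\alpha^{-7}\kappa_x\big\rceil .$$
Condition (2) holds. Part 1 follows from Step 4 of the SPC and $(1+2\alpha)^2(1+\eta/2)\le1+\eta$.

Put $\epsilon_1=10^{-6}\epsilon$. Since $(1-\eta/4)(1+\eta/2)\ge1$ and $q_x^{\kappa_x}\le1/e$, the bound in Lemma 4(3) is at most
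$$q_x^{(1-\eta/4)g_x}\le\epsilon\exp\big(-\tfrac34\alpha^{-7}\big)\le\epsilon_1 .\tag{8}$$
If $\kappa_x>1/\alpha$, then $q_x\ge e^{-2p_x}$, and hence
$$e^{-2\ell_x}\le q_x^{g_x}\le\epsilon_1 .\tag{9}$$

**Starvation and typicality.** Apply Lemma 4 with $p=p_d$ and $g=g_d$, so that $\alpha pg=t$. Let $\mathbf Y\in[0,1]^g$ list the sums of $w(v)Y_v$ over the demand strata. Its coordinates are NA, have mean $p$, and add up to $Y$. For fixed $d$, the values of the bins picked by a supply copy are independent, with mean vector $\mathbf Y$. So Lemma 4 and (8) give
$$\Pr\nolimits_G[\text{the copy is starved}]\le\Psi(\mathbf Y),\qquad\Pr[Y<\alpha\ell_d]\le\mathbb E\Psi(\mathbf Y)\le\epsilon_1 .\tag{10}$$
The loads do not depend on the draw, so $\mathbb E_G\beta_s\le\Psi(\mathbf Y)$ for each $(s,d)$. Thus $\mathbb E\beta_s\le\epsilon_1$, whatever the dependence between $s$ and $d$.

Since $Y\le g_d$, the event $Y>\ell_d/\alpha$ is empty unless $\kappa_d>1/\alpha$. In that case the Chernoff bound and (9) bound its probability by
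$$e^{(e-1-1/\alpha)\ell_d}\le e^{-2\ell_d}\le\epsilon_1 .$$
The same estimates hold for $\beta_d$ and $X$. In particular, $(s,d)$ is typical with probability at least $1-4\epsilon_1$.

**Part 2.** If $\kappa>1/\alpha$, then $\delta\le\epsilon_1$ by (9), and Proposition 2 gives $\mathbb E\Lambda_G\le16\epsilon_1$. If $\kappa\le1/\alpha$, it gives $\mathbb E[\Lambda_G\mathbf 1_\Omega]\le8\epsilon_1$. In either case, Markov's inequality shows that the returned design has $\mathbb E_{s,d}\Lambda_G>\epsilon$ with probability at most $2(16\cdot10^{-6}+2\delta)<0.01$.

For the simultaneous statement, the hypothesis on $\eta$ and the bound $\alpha\le\eta/48$ ensure that $\kappa\le1/\alpha$. Fix any draw in $\Omega$ and any law as in the statement. The bins picked by a given supply copy lie in distinct strata, so their values are NA with mean $p_d$. By Lemma 4 and (8), the copy is starved with probability at most $\epsilon_1$. This event depends only on $d$, while the loads depend only on $s$. Independence gives $\mathbb E_{s,d}\beta_s\le\epsilon_1$, and likewise for $\beta_d$. Hence $\mathbb E_{s,d}\Lambda_G\le8\epsilon_1$. The returned draw lies in $\Omega$ with probability at least $1-4\delta$.

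**Part 3.** By Lemma 2, the summands of $Y$ lie in $[0,2g_d\theta]$, and their variances add up to at most $2g_d\theta q_d\ell_d$. Bernstein's inequality gives
$$\Pr\big[|Y-\ell_d|>\alpha q_d\ell_d\big]\le2\exp\Big(-\frac{\alpha^2q_d}{6\kappa\theta}\Big)\le2\exp\Big(-\frac{\alpha^2\epsilon}{12\kappa\theta}\Big).$$
The same bound holds for $X$.

Fix $(s,d)$ outside these two events. It is typical. By (10), Lemma 4(3) and (8), the supply copies are starved independently, each with probability at most $\epsilon_1$. Their loads lie in $[0,1]$ and add up to
$$JX\ge\frac{\alpha N\ell_s}2\ge\frac{\alpha m}{2\kappa}\ge\frac\alpha{2\kappa\theta}.$$
So the Chernoff bound gives
$$\Pr\nolimits_G[\beta_s>\epsilon/8]\le e^{JX((e-1)\epsilon_1-\epsilon/8)}\le\exp\Big(-\frac{\alpha\epsilon}{20\kappa\theta}\Big),\tag{11}$$
and likewise for $\beta_d$.

Finally, $\Pr_G[\Phi>\epsilon/2]$ is at most $2\delta$ if $\kappa\le1/\alpha$, and at most $16\delta/\epsilon$ otherwise. Using (9) in the second case, it is always at most $16(Ne^{\ell_s+\ell_d})^{-3}$. Since $\bar n\le N\kappa(\ell_s+\ell_d)$, this is less than $\frac1{10}(\kappa/\bar n)^3$.

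Outside all these events, Proposition 2 gives $\Lambda_G\le\epsilon$. Add their probabilities, double the sum to account for Step 4, and use $\alpha^2\ge c\eta^3$. ∎

## 6. Conclusions and Future Directions

In the worst case over general production systems, each plant needs about $D_d$ links to withstand the uncertainty in demand, and each product needs about $D_s$ links to withstand the uncertainty in supply. Unequal means can force these two sets of links to be disjoint. Stratified sampling shows that nothing more is needed to first order.

The constants in our lower-order term are large, and we have not optimized them. We determine $\mathsf{OPT}$ only up to a constant factor outside the regimes of Theorem 2(2)–(3) and the mirror image of the latter. The most natural remaining case has deterministic supplies and $n$ comparable to $m\ln(1/\epsilon)$. It would also be useful to attain the same leading constant by a deterministic construction.

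## Appendix

### A.1 Proof of Theorem 2

For the upper bound in part 1, use the complete graph or Theorem 1 with $\eta=1$, noting that $\kappa_x\le1+D_x$. For the upper bounds in parts 2 and 3, let $\eta\to0$ slowly. It remains to prove the lower bounds.

**Parts 1 and 3.** Let every plant have deterministic supply $1/m$. If every demand equals $1$, then at least $(1-\epsilon)m$ plants need a link. So $\mathsf{OPT}\ge(1-\epsilon)m$.

Now let $n\ge2$ and $\kappa_d>1$. Put $\kappa'=\min\{\kappa_d,n\}$ and $q=1-1/\kappa'$. Let the demands be independent, equal to $0$ with probability $q$ and to $1$ otherwise. Unless all demands vanish, $\mathcal Z_F=1$ and each plant without a neighbor of positive demand loses $1/m$. By Jensen's inequality, a design with $\mathbb E\Lambda_G\le\epsilon$ satisfies
$$\epsilon\ge q^{|E|/m}-q^n .\tag{12}$$

Suppose $|E|\le mn/2$. Since $q^{n/2}\le e^{-1/2}<2/3$, inequality (12) gives $q^{|E|/m}\le3\epsilon\le\sqrt\epsilon$. Hence
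$$|E|\ge\frac{m\ln(1/\epsilon)}{2\ln(1/q)} .$$
The right side equals $mD_d/2$ if $\kappa'=\kappa_d$, and is at least $mn/2$ if $\kappa'=n$. In all cases, therefore, $\mathsf{OPT}\ge c\min\{mn,m(1+D_d)\}$. Exchanging the two sides and averaging the two bounds proves part 1.

In the setting of part 3, eventually $\kappa'=\kappa_d$ and $q^n\le\epsilon$. Then (12) gives $q^{|E|/m}\le2\epsilon$, so $|E|\ge(1-o(1))mD_d$.

**Part 2.** Constants here may depend on $\kappa_s$, $\kappa_d$ and a fixed $\eta\in(0,1/2)$. By symmetry assume $m\le n$. Put $\omega=\ln(1/\epsilon)$ and $\rho=\omega^{-2}$. The instance has

- $m$ plants, each of mean $1/m$;
- $n_1=\lceil\eta n\rceil$ *large* products, each of mean $(1-\rho)/n_1$;
- $n_2=n-n_1$ *small* products, each of mean $\rho/n_2$.

Independently, each node on side $x$ is *active* with probability $p_x=1/\kappa_x$. An active node takes $\kappa_x$ times its mean, and an inactive node takes the value $0$.

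Let $\Lambda'=(\min\{\mathcal Z_F,1\}-\mathcal Z_G)_+$. Then $\Lambda'\le\Lambda_G$ and $\Lambda'\le(1-\mathcal Z_G)_+$. So each of the criteria $\mathbb E\Lambda_G\le\epsilon$ and $\Pr[\mathcal Z_G\ge1-\epsilon]\ge1-\epsilon$ implies $\mathbb E\Lambda'\le2\epsilon$. Consider any design with $\mathbb E\Lambda'\le2\epsilon$. We may assume that $|E|\le mD_d+nD_s=O(n\omega)$.

We use a standard binomial estimate. Fix $p\in(0,1)$, and let $r\to\infty$ and $0\le k=o(r)$. Then $\mathrm{Bin}(r,p)$ is at least $rp+k$ with probability at least $ce^{-Ck^2/r}$, and the same holds for being at most $rp-k$. Indeed, by Stirling's formula, each of the first $\lfloor\sqrt r\rfloor$ integers beyond the threshold has probability at least $cr^{-1/2}e^{-Ck^2/r}$. When $k=O(\omega)$ and $r/\omega\to\infty$, the lower bound is $\epsilon^{o(1)}$.

*Links at large products.* For each plant, add up the maximum demands of its small neighbors. Summed over all plants, these amounts total at most $|E|\kappa_d\rho/n_2=o(1)$. So for all but $o(m)$ plants the amount is at most $\kappa_s/(2m)$. Let $U_0$ consist of those plants that have this property and have at most $(1-\eta)D_d$ large neighbors.

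For $u\in U_0$ with $j$ large neighbors, let $\mathcal A_u$ be the event that $u$ is active, its large neighbors are all inactive, and $s(U)\le1\le d(V)$. The first two requirements hold with probability at least $p_s\epsilon^{1-\eta}$. Given them, the third follows from three independent events:
$$\mathrm{Bin}(m-1,p_s)\le p_sm-1,\qquad\mathrm{Bin}(n_1-j,p_d)\ge p_dn_1,\qquad\mathrm{Bin}(n_2,p_d)\ge p_dn_2 .$$
By the binomial estimate, $\Pr[\mathcal A_u]\ge\epsilon^{1-\eta+o(1)}$, uniformly in $u$.

When $s(U)\le1\le d(V)$, the quantity $\Lambda'$ is the supply left unused by a maximum flow. On $\mathcal A_u$, plant $u$ contributes at least $\kappa_s/(2m)$ to it. Hence
$$2\epsilon\ge\frac{|U_0|}m\,\epsilon^{1-\eta+o(1)},$$
and $|U_0|=o(m)$. So at least $(1-o(1))(1-\eta)mD_d$ links end at large products.

*Links at small products.* Let $V_0$ be the set of small products of degree at most $(1-\eta)D_s$. For $v\in V_0$ of degree $j$, consider the event that $v$ is active, all its neighbors are inactive, and $d(V)\le1\le s(U)$. Given the first two requirements, the third follows from the independent events
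$$\mathrm{Bin}(m-j,p_s)\ge p_sm,\qquad\mathrm{Bin}(n_1,p_d)\le p_dn_1,\qquad\mathrm{Bin}(n_2-1,p_d)\le p_dn_2-1 .$$
So this event also has probability at least $\epsilon^{1-\eta+o(1)}$. On it, $\Lambda'$ is the unmet demand, and $v$ contributes $\kappa_d\rho/n_2$. Since $\rho=\epsilon^{o(1)}$, we get $|V_0|=o(n)$. So at least $(1-o(1))(1-\eta)^2nD_s$ links end at small products.

The two sets of links are disjoint. Add the two bounds and let $\eta\to0$. ∎

### A.2 Proof of Theorem 3

Put $p=1-q$. Let $\alpha_1$ be the value of $\alpha$ chosen from $\eta$ in Section 5.3. Run the SPC on the means $\bar s,\bar d$ with
$$\kappa_s=\kappa_d=M,\qquad\alpha=\alpha_1ap,\qquad g_s=g_d=g=\Big\lceil\Big(1+\frac\eta2\Big)\frac{\ln(1/\epsilon)}{\ln(1/q)}+\alpha^{-7}M\Big\rceil .$$
Condition (2) holds, and Step 4 of the SPC gives the stated number of links. Constants below may depend on $\epsilon,\eta,a,q,M$.

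We apply Section 4.1 to the truncated realization $\tilde s=\min\{s,M\bar s\}$, $\tilde d=\min\{d,M\bar d\}$. Its totals have means at least $1-\epsilon$, and the corresponding $X$ and $Y$ have means in $[(1-\epsilon)g/M,\,g/M]$. Also put
$$Y'_v=\mathbf 1\{d(v)\ge a\bar d(v)\},\qquad Y'=\sum_vw(v)Y'_v,$$
and define $X'$ similarly. Both $X'$ and $Y'$ have mean at least $pg$.

Each of these six quantities is a sum of NA variables whose squared ranges add up to $O(\theta)$, by Lemma 2. By Hoeffding's inequality, with probability $1-O(e^{-c'/\theta})$,
$$\tilde s(U),\tilde d(V)\ge1-2\epsilon,\qquad X,Y\in\Big[\frac g{2M},\frac{2g}M\Big],\qquad X',Y'\ge(1-\alpha_1q)pg .$$
Fix such a realization. It is typical.

Let $y'_b$ be the bin values formed from the $Y'_v$. Since $Y_v\ge(a/M)Y'_v$, the bins picked by a starved supply copy have total $y'$-value less than $\alpha g/a=\alpha_1pg$. By Lemma 4 with $\alpha_1$ in place of $\alpha$, each copy is starved with probability at most
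$$q^{(1-\eta/4)g}\le\epsilon\exp\big(-\tfrac34p\alpha^{-7}\big)\le10^{-6}\epsilon .$$
The same holds for demand copies, so (11) applies on both sides. Moreover $\Pr_G[\Phi>\epsilon/2]\le16\delta/\epsilon=O(\bar n^{-5})$, because $N\ge\bar n/g$.

By Proposition 2, we have $\Lambda_G(\tilde s,\tilde d)\le\epsilon$ except with probability $O(e^{-c'/\theta}+\bar n^{-5})$. If the SPC returns the complete graph, this is automatic and only the bound on the totals is needed. Outside the exceptional events,
$$\mathcal Z_G(s,d)\ge\mathcal Z_G(\tilde s,\tilde d)\ge(1-\epsilon)(1-2\epsilon)\ge1-3\epsilon .\qquad∎$$
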